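\documentclass[a4paper,10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Qi}{\overline{Q}}
\newcommand{\s}{\mathrm{scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\vo}{\mathrm{dvol}}
\newcommand{\supp}{\mathrm{supp}\,}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\title{The Yamabe equation on arbitrary open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Yamabe constant of a connected Riemannian manifold is attained whenever it is smaller than the Yamabe constant at infinity. No assumption on curvature, volume, spectrum or completeness is needed. We also extend the strict inequality of Aubin and Schoen to complete manifolds of nonnegative scalar curvature. As a consequence, every almost homogeneous manifold of positive scalar curvature carries a Yamabe minimizer.
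\end{abstract}

\section{Introduction}

By the work of Yamabe, Trudinger \cite{Tr}, Aubin \cite{Au76} and Schoen \cite{Sch}, every conformal class on a closed manifold contains a metric of constant scalar curvature, obtained by minimizing the Yamabe functional. On open manifolds one can ask the same question:\\

{\it Let $(M,g)$ be a connected Riemannian manifold of dimension $n\geq 3$ without boundary. Is the infimum of the Yamabe functional attained?}\\

To make this precise, put $p=\frac{2n}{n-2}$ and $a=4\frac{n-1}{n-2}$. Let $L=a\Delta+\s$ be the conformal Laplacian, with $\Delta\geq 0$, and let
\[ E(u,\varphi)=\int_M \big(a\langle \d u,\d\varphi\rangle+\s\, u\varphi\big)\,\vo_g,\qquad E(u)=E(u,u).\]
A \emph{test function} is a compactly supported Lipschitz function. The \emph{Yamabe constant} and Kim's \emph{Yamabe constant at infinity} \cite{Kim} are
\[ Q=Q(M)=\inf_{\Vert u\Vert_p=1} E(u),\qquad \Qi=\Qi(M)=\sup_{K\ \mathrm{compact}} Q(M\setminus K),\]
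where $u$ runs through the test functions. For closed $M$ we set $\Qi=Q(S^n)$. One always has $Q\leq \Qi\leq Q(S^n)$. The infimum of $E$ over the test functions with $\Vert u\Vert_2=1$ is denoted by $\mu=\mu(M)$, and $H_1^2$ is the completion of the test functions in the norm $\Vert \d u\Vert_2+\Vert u\Vert_2$.

If $Q>-\infty$, a \emph{minimizing sequence} consists of test functions $u_i\geq 0$ with $\Vert u_i\Vert_p=1$ and $E(u_i)\to Q$. A \emph{minimizer} is the $L^p$-limit of such a sequence. Its existence only depends on the conformal class. Every minimizer is a smooth positive solution of
\begin{equation}\label{el} Lv=Q\,v^{p-1},\qquad \Vert v\Vert_p=1, \end{equation}
see Lemma \ref{limit}. Thus $v^{p-2}g$ has volume one and scalar curvature $Q$. This metric is in general not complete.\\

Kim \cite{Kim} proposed $Q<\Qi$ as a criterion for existence on complete manifolds of positive scalar curvature. Zhang \cite{Zh} pointed out a gap in the proof and closed it under a restriction on the volume growth. Gro\ss e \cite[Thm.~1]{Gr} obtained a minimizer in $H_1^2\cap L^\infty$ if $Q<\Qi$, $\mu>0$ and $M$ has \emph{bounded geometry}, that is, $g$ is complete, the injectivity radius is positive, and the curvature tensor and all its covariant derivatives are bounded. Manifolds of finite volume are studied in \cite{Gr2}.

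The strongest results known to us are due to Wei \cite{Wei}; see \cite{Al} for a recent account and a version with boundary. He finds positive solutions on complete manifolds with $Q<\Qi$ and $\Qi>0$ under one of several additional hypotheses. The main ones are bounded Ricci curvature together with positive injectivity radius, or $\s\geq -c|x|^{-2}$ together with polynomial volume growth of restricted order. Here $|x|$ is the distance to a fixed point.

Our first result is that the inequality $Q<\Qi$ alone is enough.

\begin{thm}\label{main}
Let $(M^n,g)$ be a connected Riemannian manifold with $Q<\Qi$. Then every minimizing sequence has a subsequence that converges in $L^p$ to a smooth positive solution $v$ of \eqref{el}. Moreover:
\begin{itemize}
\item[i)] If $\s$ is bounded from below, then $v\in L^\infty$.
\item[ii)] If $\s$ is bounded from below and $\mu(M\setminus K)>0$ for some compact set $K$, then $v\in H_1^2$.
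\item[iii)] If $g$ is complete, $\Qi>0$ and $\s\geq -c(1+|x|)^{-2\theta}$ for some $c\geq 0$ and $\theta\in[0,1]$, then $v(x)=o\big(|x|^{-\theta(n-2)/2}\big)$ as $|x|\to\infty$.
\end{itemize}
\end{thm}

In particular, the full conclusion of \cite[Thm.~1]{Gr} holds with bounded geometry replaced by a lower bound for the scalar curvature. The theorem applies to every manifold with $-\infty<Q<0$. On open manifolds the condition $Q<\Qi$ is also necessary for the compactness statement (Corollary \ref{equiv}), and the extra assumptions in i) and ii) cannot be omitted (Example \ref{exint}).\\

It remains to ask what happens if $Q=\Qi$. On closed manifolds this is settled by the theorem of Aubin and Schoen that only the sphere has $Q=Q(S^n)$. We extend that theorem as follows.

\begin{thm}\label{strict}
Let $(M^n,g)$ be connected and complete with $\s\geq 0$ outside a compact set. Then $Q(M)<Q(S^n)$, unless $M$ is conformally diffeomorphic to $S^n\setminus\Lambda$ for a closed, possibly empty, set $\Lambda$ of Newtonian capacity zero. If in addition $\Qi(M)=Q(S^n)$, then $M$ has a minimizer in either case.
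\end{thm}

Strict inequalities of this kind were known for products with Euclidean spaces \cite{AFP} and, by means of a spinorial positive mass theorem, for certain products with hyperbolic spaces \cite{AG}. A positive mass theorem for a class of infinite coverings is proved in \cite{Ak}. Gro\ss e and Nardmann \cite{GN} leave open whether $Q=Q(S^n)$ forces local conformal flatness for $n\leq 5$. Theorem \ref{strict} shows that it does in the class considered there.

For manifolds of bounded geometry we then find out where a missing minimizer goes. A \emph{limit at infinity} of $M$ is a smooth pointed Cheeger-Gromov limit of $(M,g,x_i)$ with $|x_i|\to\infty$.

\begin{thm}\label{bg}
Let $(M^n,g)$ be connected, noncompact and of bounded geometry with $\mu>0$. Then $\Qi(M)$ is the minimum of $Q(N)$ over all limits at infinity $N$.

Assume further that $Q(M)<Q(S^n)$, or that $\s\geq 0$ outside a compact set. Then there is a minimizer in $H_1^2\cap L^\infty$ on $M$ or on a limit at infinity $N$ with $Q(N)=Q(M)$.
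\end{thm}

A manifold is \emph{almost homogeneous} if it is covered by the images of one compact set under its isometries. Normal Riemannian coverings of closed manifolds are examples.

\begin{cor}\label{hom}
Every connected almost homogeneous manifold with $\s\geq 0$ and $\s\not\equiv 0$ has a minimizer in $H_1^2\cap L^\infty$.
\end{cor}

In \cite[Thm.~13]{Gr}, where the result is attributed to Akutagawa, this is shown under the assumptions $\s\geq c>0$ and $Q(M)<Q(S^n)$. For products with $\R^k$ see \cite{Ru}. One might hope that every homogeneous manifold with $0<Q<Q(S^n)$ has a minimizer. This is false: in Example \ref{exnil} we construct a scalar-flat Lie group without one.

\begin{cor}\label{cover}
Let $X$ be a closed connected manifold with $Q(X)>0$, and let $M\to X$ be a connected Riemannian covering with more than one sheet. Then $Q(X)<Q(M)$.
\end{cor}

For finite coverings this is Aubin's lemma, cf.\ \cite[Lem.~3.6]{AN}. Akutagawa \cite{Ak} proved it for infinite coverings provided that a descending chain of finite index subgroups of $\pi_1(X)$ tends to $\pi_1(M)$.\\

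The proofs in \cite{Gr,Wei} rest on uniform pointwise bounds for approximate solutions, which is where the geometry enters. We work directly with minimizing sequences, in the spirit of Lions \cite{Li} and of Akutagawa, Carron and Mazzeo \cite{ACM}, and we never split $E$ globally into its gradient part and its potential part. Aubin's inequality can fail on open manifolds, but a substitute with constant $\Qi$ always holds (Lemma \ref{aubin}).

Section 2 contains this inequality and other general facts. Theorem \ref{main} is proved in Section 3, Theorem \ref{strict} in Section 4, and Theorem \ref{bg} with its corollaries in Section 5. The main results that we quote and two elementary inequalities are stated in Appendix \ref{app}.

\section{Preliminaries}

Throughout, $n\geq 3$ and $M$ is connected. By \cite[Thm.~1.7]{GN}, each of the conditions $Q=-\infty$ and $\Qi<0$ implies $\Qi=-\infty$. Hence $Q<\Qi$ implies $Q>-\infty$, and $Q>-\infty$ implies $\Qi\geq 0$. In this section we assume $Q>-\infty$.

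Given a compact set $K_0$, choose smooth functions with $\chi_1^2+\chi_2^2=1$ such that $\chi_1=1$ near $K_0$ and $K=\supp\chi_1$ is compact. For every test function $u$,
\begin{equation}\label{ims}
E(\chi_1u)+E(\chi_2u)=E(u)+a\int_M (|\d\chi_1|^2+|\d\chi_2|^2)u^2\leq E(u)+C\int_K u^2 .
\end{equation}
Since $E(\chi_2u)\geq -|Q|\,\Vert u\Vert_p^2$ and $\s$ is bounded on $K$, this gives
\begin{equation}\label{loc}
\int_{K_0}(|\d u|^2+u^2)\leq C(K_0)\big(|E(u)|+\Vert u\Vert_p^2\big).
\end{equation}

\begin{lem}\label{aubin}
For every $\lambda<\Qi$ there are a compact set $K$ and a constant $C$ such that all test functions satisfy
\[ \lambda\Vert u\Vert_p^2\leq E(u)+C\int_K u^2 .\]
\end{lem}

\begin{proof}
For closed $M$ this is Theorem \ref{sob}. Otherwise choose $K_0$ with $Q(M\setminus K_0)>\lambda$, and take $\chi_1,\chi_2,K$ as above. Then $E(\chi_2u)\geq\lambda\Vert\chi_2u\Vert_p^2$. A neighbourhood of $K$ embeds isometrically into a closed $n$-manifold. So Theorem \ref{sob} gives $E(\chi_1u)\geq\lambda_+\Vert\chi_1u\Vert_p^2-C\int_Ku^2$, where $\lambda_+=\max\{\lambda,0\}$. Finally,
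\[ \lambda_+\Vert\chi_1u\Vert_p^2+\lambda\Vert\chi_2u\Vert_p^2\geq\lambda\Vert u\Vert_p^2 .\]
For $\lambda\geq0$ this is the triangle inequality in $L^{p/2}$, and for $\lambda<0$ it follows from $|\chi_2|\leq1$. Now apply \eqref{ims}.
\end{proof}

\begin{rem}\label{open}
Every nonempty open set $\Omega\subset M$ has $\Qi(\Omega)\geq\Qi(M)$. Indeed, choose a compact $K'\subset\Omega$ with $\vol((K\cap\Omega)\setminus K')\leq\epsilon$. Then $\int_Ku^2\leq\epsilon^{2/n}\Vert u\Vert_p^2$ for $u$ supported in $\Omega\setminus K'$, so $Q(\Omega\setminus K')\geq\lambda-C\epsilon^{2/n}$.
\end{rem}

The next lemma does not use connectedness.

\begin{lem}\label{ps}
Let $u\geq0$ and $\varphi$ be test functions with $\Vert u\Vert_p=1$. Then
\[ \Big|E(u,\varphi)-Q\int_M u^{p-1}\varphi\Big|^2\leq \big(E(u)-Q\big)\big(|E(\varphi)|+(p-1)|Q|\,\Vert\varphi\Vert_p^2\big).\]
\end{lem}

\begin{proof}
Let $\alpha$ be the expression inside the absolute value on the left, and let $\beta$ be the second factor on the right. By \eqref{convex}, for all $t\in\R$,
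\[ 0\leq E(u+t\varphi)-Q\Vert u+t\varphi\Vert_p^2\leq E(u)-Q+2t\alpha+t^2\beta .\]
Hence the discriminant of this polynomial is nonpositive.
\end{proof}

\begin{lem}\label{limit}
Every minimizing sequence has a subsequence that converges weakly in $L^p$ and in $H^2_{1,loc}$, and strongly in $L^q_{loc}$ for all $q<p$. The limit $v$ is a smooth solution of $Lv=Qv^{p-1}$ with $\Vert v\Vert_p\leq1$, and either $v\equiv0$ or $v>0$.
\end{lem}

\begin{proof}
The convergence follows from \eqref{loc} and Rellich's theorem. By Lemma \ref{ps}, $v\geq0$ is a weak solution. As $v^{p-2}\in L^{n/2}$, Trudinger's local regularity argument \cite{Tr} shows that $v$ is locally bounded and hence $C^2$. The strong maximum principle gives the alternative, and smoothness follows from elliptic regularity.
\end{proof}

If $Q>0$, we denote by $D$ the Hilbert space completion of the test functions with respect to $E$. By \eqref{loc} it maps continuously to $L^p\cap H^2_{1,loc}$. This map is injective because $E(u,\varphi)=\int uL\varphi$ for $u\in D$ and $\varphi\in C_c^\infty(M)$. The inequality $Q\Vert u\Vert_p^2\leq E(u)$ extends to $D$.

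\section{Minimizing solutions of the Euler-Lagrange equation}

We first prove that minimizing sequences converge, and then estimate their limits.

\begin{lem}\label{compact}
If $Q<\Qi$, the subsequence $u_i$ in Lemma \ref{limit} converges strongly in $L^p$.
\end{lem}

\begin{proof}
Let first $Q>0$. Lemma \ref{aubin} with $Q<\lambda<\Qi$ gives $\lambda\leq Q+C\int_Kv^2$, so $v\not\equiv0$. The $u_i$ are bounded in $D$, so $v\in D$. The identity $E(v,\varphi)=Q\int v^{p-1}\varphi$ extends by density to $\varphi\in D$. Therefore
\[ Q\Vert v\Vert_p^2\leq E(v)=Q\Vert v\Vert_p^p .\]
Since $0<\Vert v\Vert_p\leq1$, we get $\Vert v\Vert_p=1$. Weak convergence in $L^p$ and convergence of the norms imply strong convergence.

Let now $Q\leq0$. As $i,j\to\infty$, we have $u_i-u_j\to0$ in $L^2_{loc}$ and $\Vert u_i-u_j\Vert_p\leq2$. Since Lemma \ref{aubin} holds for every $\lambda<\Qi$, it follows that $E(u_i-u_j)\geq\Qi\Vert u_i-u_j\Vert_p^2-o(1)$. By the parallelogram identity,
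\[ 4Q+o(1)=E(u_i+u_j)+E(u_i-u_j)\geq Q\Vert u_i+u_j\Vert_p^2+\Qi\Vert u_i-u_j\Vert_p^2-o(1),\]
that is,
\[ |Q|\big(4-\Vert u_i+u_j\Vert_p^2\big)+\Qi\,\Vert u_i-u_j\Vert_p^2\leq o(1).\]
Both summands are nonnegative. If $\Qi>0$, then $u_i$ is a Cauchy sequence. If $\Qi=0$, then $Q<0$ and $\Vert u_i+u_j\Vert_p\to2$. In this case $u_i$ is a Cauchy sequence by the uniform convexity of $L^p$.
\end{proof}

For the pointwise estimates we use De Giorgi's iteration, with the Yamabe constant in place of a Sobolev constant. We write $w_k=(v-k)_+$. For $\ell>0$ we put $k_j=(2-2^{-j})\ell$. Where $w_{k_{j+1}}>0$ we have $w_{k_j}\geq2^{-j-1}\ell$. Hence
\begin{equation}\label{level}
w_{k_{j+1}}^{\,q}\leq(2^{j+1}/\ell)^{p-q}\,w_{k_j}^{\,p}\qquad\text{for }q=1,2.
\end{equation}

\begin{lem}\label{bounded}
Let $v$ be a minimizer and $\s\geq-c$ with $c\geq0$. If $Q<0$ or $\Qi>0$, then $v\in L^\infty$. If $\mu(M\setminus K_0)>0$ for a compact set $K_0$, then $v\in H_1^2$.
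\end{lem}

\begin{proof}
Let $u_i\to v$ be a minimizing sequence. We start with the second claim. By \eqref{ims},
\[ \mu(M\setminus K_0)\Vert\chi_2u_i\Vert_2^2\leq E(u_i)+|Q|+C\int_Ku_i^2 .\]
So the $u_i$ are bounded in $L^2$. Since $a\Vert\d u_i\Vert_2^2\leq E(u_i)+c\Vert u_i\Vert_2^2$, they are bounded in $H_1^2$, and $v\in H_1^2$.

For the first claim fix $k>0$ and put $\varphi_i=(u_i-k)_+$. These functions converge to $w_k$ in $L^p$ and vanish outside sets of volume at most $k^{-p}$. So they converge in $L^1$ and $L^2$ as well. The identity
\begin{equation}\label{trunc}
E(u_i)=E(\varphi_i)+E(\min\{u_i,k\})+2k\int_M\s\,\varphi_i
\end{equation}
shows that $E(\varphi_i)$ is bounded from above, and $E(\varphi_i)\geq-|Q|$. Thus Lemma \ref{ps} yields
$E(\varphi_i)+k\int\s\,\varphi_i=E(u_i,\varphi_i)=Q\int u_i^{p-1}\varphi_i+o(1)$, and
\begin{equation}\label{cacc}
\limsup_{i\to\infty}E(\varphi_i)\leq Q\int_M v^{p-1}w_k+ck\int_M w_k .
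\end{equation}

Let $Q<0$. From $E(\varphi_i)\geq-c\int\varphi_i^2$ and \eqref{cacc} we get $0\leq\int(Qv^{p-2}+c)\,v\,w_k$. This forces $w_k=0$ as soon as $|Q|k^{p-2}\geq c$.

Let $\Qi>0$. Apply Lemma \ref{aubin} with some $\lambda>0$ to $\varphi_i$. For $k\geq\max\{1,\max_Kv\}$, inequality \eqref{cacc} gives
\[ \lambda\Vert w_k\Vert_p^2\leq C\Vert w_k\Vert_p^p+Ck^{p-1}\int_Mw_k\]
with $C$ independent of $k$. As $\Vert w_k\Vert_p\to0$ for $k\to\infty$, the first term on the right can be absorbed for large $k$. By \eqref{level}, the numbers $Y_j=\int w_{k_j}^p$ then satisfy $Y_{j+1}^{2/p}\leq C2^{pj}Y_j$ for all large $\ell$, with $C$ independent of $\ell$. Moreover, $Y_0\to0$ as $\ell\to\infty$. By Remark \ref{elem}.ii we have $Y_j\to0$ for some $\ell$, which means $v\leq2\ell$.
\end{proof}

\begin{lem}\label{decay}
Under the assumptions of Theorem \ref{main}.iii, every minimizer satisfies $v(x)=o(|x|^{-\theta(n-2)/2})$.
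\end{lem}

\begin{proof}
Let $|x|$ be large and $R=|x|^\theta/2$. Replace $g$ by $R^{-2}g$ and $v$ by $R^{(n-2)/2}v$. This preserves the equation, the $L^p$-norms and the Yamabe constants. On the new unit ball $B$ around $x$ we have $\s\geq-c'$ and $Q(B)\geq\Qi/2$, with $c'$ independent of $x$. Also $\epsilon:=\Vert v\Vert_{L^p(B)}\to0$ as $|x|\to\infty$. Fix $\ell\in(0,1]$. We have to show that $v(x)\leq2\ell$ once $\epsilon$ is small.

Let $0<k\leq2$ and let $\eta$ be a test function on $B$. Testing the equation with $\eta^2w_k$ gives
\[ \tfrac12\Qi\,\Vert\eta w_k\Vert_p^2\leq E(\eta w_k)=a\int|\d\eta|^2w_k^2+\int\eta^2w_k\,(Qv^{p-1}-k\,\s).\]
We have $v^{p-1}\leq C(w_k^{p-1}+1)$ and $\int\eta^2w_k^p\leq\epsilon^{p-2}\Vert\eta w_k\Vert_p^2$. So, for small $\epsilon$,
\[ \Vert\eta w_k\Vert_p^2\leq C\int\big(|\d\eta|^2w_k^2+\eta^2w_k\big).\]
Let $B_j$ be the ball of radius $(1+2^{-j})/4$ around $x$ and $Y_j=\int_{B_j}w_{k_j}^p$. By completeness there is a test function $0\leq\eta\leq1$ that vanishes outside $B_j$, equals $1$ on $B_{j+1}$ and has $|\d\eta|\leq2^{j+3}$. With $k=k_{j+1}$ and \eqref{level} we get $Y_{j+1}^{2/p}\leq C(\ell)2^{pj}Y_j$. Since $Y_0\leq\epsilon^p$, Remark \ref{elem}.ii gives $Y_j\to0$ for small $\epsilon$. Thus $v(x)\leq2\ell$.
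\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The convergence follows from Lemmas \ref{limit} and \ref{compact}. Since $Q<\Qi$ implies that $Q<0$ or $\Qi>0$, Lemmas \ref{bounded} and \ref{decay} give i)--iii).
\end{proof}

\begin{cor}\label{equiv}
For a connected noncompact manifold with $Q>-\infty$, the following are equivalent:
\begin{itemize}
\item[a)] $Q<\Qi$.
\item[b)] Every minimizing sequence has a subsequence that converges in $L^p$.
\item[c)] For some smoothly embedded closed ball $B$, the manifold $M\setminus B$ has a minimizer.
\end{itemize}
\end{cor}

\begin{proof}
Assume a). Then b) holds by Theorem \ref{main}. Points have capacity zero, so $Q(M\setminus B)\to Q(M)$ when $B$ shrinks to a point. By Remark \ref{open}, Theorem \ref{main} applies to $M\setminus B$ for small $B$. This gives c).

Now let $Q=\Qi$. Then there is a minimizing sequence whose supports leave every compact set, so b) fails. Moreover, $Q(M\setminus B)=Q(M)$ for every $B$. A minimizer of $M\setminus B$, extended by zero, would be a minimizer of $M$ that vanishes on $B$. This contradicts Lemma \ref{limit}, so c) fails.
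\end{proof}

\begin{ex}\label{exint}
Let $(X,h)$ be closed with $0<Q(X)<Q(S^n)$. On $M=X\setminus\{o\}$ consider $g=f^{2-p}h$ with $f$ smooth and positive. Then $Q(M)=Q(X)<Q(S^n)=\Qi(M)$ by Remark \ref{open}. If $v$ is a minimizer for $g$, then $v/f$ is a minimizer on $X$, so it lies between two positive constants.

If $f$ is unbounded, no minimizer is bounded. If $f^{2-p}=r^{-n}$ near $o$, where $r=\mathrm{dist}_h(o,\cdot)$, then $g$ is asymptotically conical and has bounded geometry. But $\int f^2\vo_g=\int f^{2-p}\vo_h=\infty$, so no minimizer lies in $L^2$.
\end{ex}

\section{Comparison with the sphere}

We follow Schoen's strategy \cite{Sch,LP}. The new difficulty is that the blow-up of $g$ by the Green function need not be complete, so the rigidity part of the positive mass theorem does not apply to it. We get around this by varying both the metric and the pole.\\

Assume that $Q>0$, and that $n\leq5$ or $g$ is locally conformally flat. Fix $o\in M$. After a conformal change supported near $o$, we can assume $\det g_{ij}\equiv1$ in normal coordinates $x$ around $o$ \cite{Cao,Gu}. Then $\s=O(r^2)$, where $r$ is the distance to $o$ \cite[Thm.~5.1]{LP}. In the locally conformally flat case we take $g$ flat near $o$. In both cases $\Delta$ acts on functions of $r$ like the Euclidean Laplacian.

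Let $\chi$ be a radial cut-off function supported in this chart and equal to $1$ near $o$. Then
\[ L(\chi r^{2-n})=c_n\delta_o+F\]
with $c_n>0$. The function $F$ has compact support, is smooth away from $o$ and equals $\s\,r^{2-n}$ near $o$. Hence $F=O_1(r^{-1})$, where $O_m$ includes the corresponding bounds for $m$ derivatives. In particular $F\in L^q$ for all $q<n$. So there is a unique $\beta\in D$ with
\[ E(\beta,\varphi)=-\int_MF\varphi\qquad\text{for all }\varphi\in D.\]
By elliptic $L^q$-estimates, $\beta\in C^{0,1/2}_{loc}$. We put
\[ G=\chi r^{2-n}+\beta,\qquad A=\beta(o).\]
Then $LG=c_n\delta_o$, and rescaled Schauder estimates give $G=r^{2-n}+A+O_2(r^{1/2})$. Since $L$ is injective on $D$, the function $G$ does not depend on $\chi$.

Moreover, $G>0$. Indeed, let $\Omega\supset\supp\chi$ be a smooth relatively compact domain, and replace $\beta$ by its $E$-orthogonal projection to $H_1^2(\Omega)$. This gives the Dirichlet Green function of $\Omega$, which is positive because $\mu(\Omega)>0$. The projections converge to $\beta$ as $\Omega$ exhausts $M$. So $G\geq0$, and the strong maximum principle applies.

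\begin{lem}\label{test}
If $A>0$, then $Q(M)<Q(S^n)$.
\end{lem}

\begin{proof}
Let $U=(\epsilon^2+r^2)^{(2-n)/2}$ and $\kappa=an(n-2)$. On $\R^n$ we have
\[ a\Delta U=\kappa\epsilon^2U^{p-1},\qquad\int U^p=\epsilon^{-n}I,\qquad\int U^{p-1}=\epsilon^{-2}J\]
with constants $I,J>0$, and $Q(S^n)=\kappa I^{2/n}$. The function $u=\chi U+\beta\in D$ satisfies
\[ Lu=\kappa\epsilon^2\chi U^{p-1}+\s\,\chi\,(U-r^{2-n})+O(\epsilon^2),\]
where the last term is supported in $\supp\d\chi$. The middle term vanishes in the flat case. For $n\leq5$, its product with $u$ is dominated by the integrable function $C\chi r^{6-2n}$ and tends to zero pointwise as $\epsilon\to0$. Since $\epsilon^2U^{p-1}$ concentrates to $J\delta_o$, we obtain
\[ E(u)=\int_MuLu=\kappa\big(\epsilon^{2-n}I+AJ+o(1)\big).\]
By convexity,
\[ \int_M|u|^p\geq\int_{\{\chi=1\}}\big(U^p+pU^{p-1}\beta\big)=\epsilon^{-2}\big(\epsilon^{2-n}I+pAJ+o(1)\big).\]
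Therefore $Q(M)\leq Q(S^n)\big(1-\epsilon^{n-2}(AJ/I+o(1))\big)$.
\end{proof}

\begin{lem}\label{super}
Let $M$ be any connected manifold with $Q>0$ and $\s\geq0$ outside a compact set. Then there is a smooth function $b\geq1$ with $Lb\geq0$.
\end{lem}

\begin{proof}
Choose $\psi\in C_c^\infty(M)$ with $\psi\geq\max\{-\s,0\}$, and solve $Lb_0=\psi$ in $D$. As above, $b_0$ is a limit of solutions of Dirichlet problems, so $b_0\geq0$. Put $b=1+b_0$.
\end{proof}

\begin{lem}\label{mass}
Let $n\leq5$ and $Q>0$, and let $g$ be complete with $\s\geq0$ outside a compact set. Then $A\geq0$. If $A=0$, then $\hat g=G^{p-2}g$ is Ricci-flat on $M\setminus\{o\}$.
\end{lem}

\begin{proof}
For $\epsilon>0$ the metric $g_\epsilon=(G+\epsilon b)^{p-2}g$ on $M\setminus\{o\}$ is complete. Its scalar curvature is nonnegative and integrable near $o$, since $\s_{g_\epsilon}\vo_{g_\epsilon}=\epsilon(G+\epsilon b)Lb\,\vo_g$. In the coordinates $y=x/r^2$ we have
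\[ (g_\epsilon)_{ij}=\Big(1+(A+\epsilon b(o))|y|^{2-n}+O_2(|y|^{\frac32-n})\Big)^{p-2}(\delta_{ij}+\gamma_{ij}),\]
where $\gamma=O_2(|y|^{-2})$, $\gamma_{ij}y^j=0$ and $\det(\delta_{ij}+\gamma_{ij})=1$. This end is asymptotically flat of order $\min\{2,n-2\}>\frac{n-2}{2}$.

The properties of $\gamma$ give $\gamma_{ii}=O_1(|y|^{-4})$ and $y^j\partial_i\gamma_{ij}=-\gamma_{ii}$. So $\gamma$ contributes $O(|y|^{-5})$ to the mass integrand, which is negligible for $n\leq5$. Thus the ADM mass is a positive multiple of $A+\epsilon b(o)$. Theorem \ref{pmt} and $\epsilon\to0$ yield $A\geq0$.

Now let $A=0$. We adapt the deformation argument of Schoen and Yau \cite{SY79}. Let $h$ be a smooth symmetric $2$-tensor with compact support in $M\setminus\{o\}$. Choose $\chi$ with support disjoint from $\supp h$, and mark the objects belonging to $g+th$ by an index $t$. The form $E_t-E$ is an integral over $\supp h$. By \eqref{loc} it is bounded by $C|t|E$. So for small $|t|$ the metric $g+th$ has the same space $D$ and satisfies the assumptions of the lemma. Hence $A_t\geq0$.

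The function $Z=\beta_t-\beta$ satisfies
\[ E(Z,\varphi)=-(E_t-E)(\beta_t,\varphi)\qquad\text{for all }\varphi\in D.\]
It follows that $Z=O(t)$ in $D$ and that $LZ=0$ near $\supp\chi$. The latter gives $0=\int\chi r^{2-n}LZ=c_nZ(o)+\int FZ$. Since $\beta=G$ on $\supp h$, we get
\[ c_nA_t=-\int_MFZ=E(Z,\beta)=-(E_t-E)(G,G)+O(t^2).\]
As $\hat g$ is scalar-flat, integration by parts shows that $(E_t-E)(G,G)$ is the total scalar curvature of $\hat g+t\hat h$, where $\hat h=G^{p-2}h$. By the first variation formula for the total scalar curvature,
\[ 0\leq c_nA_t=t\int\langle\mathrm{Ric}_{\hat g},\hat h\rangle_{\hat g}\,\vo_{\hat g}+O(t^2).\]
This holds for both signs of $t$ and all $h$. Thus $\mathrm{Ric}_{\hat g}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
Assume $Q(M)=Q(S^n)$. The hypotheses are not affected by compactly supported conformal changes, so the lemmas above can be used at every point.

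We first show that $g$ is locally conformally flat. For $n\geq6$, Aubin's test functions, which are supported near a point where the Weyl tensor $W$ is nonzero, would otherwise give $Q<Q(S^n)$ \cite{Au76}, \cite[proof of Thm.~B]{LP}.

Let $n\leq5$ and $o\in M$. Lemmas \ref{test} and \ref{mass} show that $A=0$ and that $\hat g$ is Ricci-flat. For $n=3$, $\hat g$ is then flat, so the Cotton tensor of $g$ vanishes. For $n=4,5$, the Cotton tensor of $\hat g$ is zero, and it differs from that of $g$ by a nonzero constant multiple of $W(\nabla\log G,\cdot,\cdot,\cdot)$. Hence this expression is bounded near $o$. But $r\nabla\log G=(2-n)\partial_r+o(1)$. Approaching $o$ from all directions, we obtain $W(o)=0$. Since $o$ was arbitrary, $W\equiv0$.

By Lemma \ref{super}, $b^{p-2}g$ is complete with nonnegative scalar curvature. Let $\pi:\tilde M\to M$ be the universal covering. By Theorem \ref{liou}, the developing map identifies $\tilde M$ with a domain in $S^n$ whose boundary $\Lambda$ has capacity zero. Such a set does not disconnect the sphere, so $\tilde M=S^n\setminus\Lambda$.

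Suppose that $\pi$ has more than one sheet. Fix $o\in M$, and choose a stereographic projection to $\R^n$ in which $0$ and some $y\neq0$ lie in $\pi^{-1}(o)$. Write $\pi^*g=f^{p-2}g_{\R^n}$. After a conformal change near $o$, we have $f=1$ near $0$. The function $\tilde G=f\cdot(G\circ\pi)$ is positive and harmonic outside the closed polar set $\Lambda\cup\pi^{-1}(o)$. So it extends to a positive superharmonic function on $\R^n$ \cite[Ch.~5]{AGa}. It has poles at $0$ and $y$, and the Riesz decomposition gives
\[ \tilde G(x)\geq|x|^{2-n}+c\,|x-y|^{2-n}\qquad\text{for some }c>0.\]
Thus $A\geq c|y|^{2-n}>0$, which contradicts Lemma \ref{test}. Hence $M$ is conformal to $S^n\setminus\Lambda$.

Finally, let $\Qi(M)=Q(S^n)$. If $Q(M)<Q(S^n)$, Theorem \ref{main} applies. Otherwise $M$ is conformal to $S^n\setminus\Lambda$. As $\Lambda$ has capacity zero, positive constants are limits in $H_1^2(S^n)$ of nonnegative test functions on $S^n\setminus\Lambda$. So a constant is a minimizer for the round metric.
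\end{proof}

\section{Manifolds of bounded geometry}

If $M$ has bounded geometry and $|x_i|\to\infty$, a subsequence of $(M,g,x_i)$ converges to a pointed manifold $(N,h,x_\infty)$ \cite{Ha}. This means that there are embeddings $\psi_i$ of open sets exhausting $N$ into $M$ with $\psi_i(x_\infty)=x_i$ and $\psi_i^*g\to h$ in $C^\infty_{loc}$. The limit is connected, noncompact and of bounded geometry. Such manifolds also carry the profile decompositions in \cite{ST,SaT}. We only need a single profile, which we find as in Lions' vanishing lemma \cite{Li}.

\begin{lem}\label{atinf}
Let $M$ be noncompact and of bounded geometry with $\mu>0$. Then $Q(N)\geq\Qi(M)>0$ for every limit at infinity $N$. If $\Qi(M)<Q(S^n)$, some limit at infinity satisfies $Q(N)=\Qi(M)$ and has a minimizer in $H_1^2\cap L^\infty$.
\end{lem}

\begin{proof}
Write $\Qi=\Qi(M)$. Since $\mu>0$ and $\s$ is bounded, $E^{1/2}$ is equivalent to the $H_1^2$-norm. So $\Qi\geq Q>0$ by Theorem \ref{sob}. If $\varphi$ is a test function on $N$, the supports of $\varphi\circ\psi_i^{-1}$ leave every compact set, and their Yamabe quotients converge to that of $\varphi$. Thus $Q(N)\geq\Qi$.

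Let $\Qi<Q(S^n)$ and $M_i=\{|x|>i\}$. Choose test functions $u_i\geq0$ on $M_{2i}$ with $\Vert u_i\Vert_p=1$ and $E(u_i)\to\Qi$. They are bounded in $H_1^2$. Cover $M$ with bounded multiplicity by balls $B$ of a fixed small radius, and let $q=2+\frac4n<p$. Summing the H\"older and Sobolev inequalities on these balls gives
\[ \int_Mu_i^q\leq C\,\Vert u_i\Vert_{H_1^2}^2\,\sup_B\Vert u_i\Vert_{L^2(B)}^{4/n}.\]

Suppose that the supremum tends to zero. Put $\varphi_i=(u_i-1)_+$. The functions $\varphi_i$, $\varphi_i^2$ and $\min\{u_i,1\}^p$ are all at most $u_i^q$. So $\varphi_i\to0$ in $L^1$ and $L^2$, while $\Vert\varphi_i\Vert_p\to1$. By \eqref{trunc} and Theorem \ref{sob},
\[ \Qi=\lim E(u_i)\geq\liminf a\Vert\d\varphi_i\Vert_2^2\geq Q(S^n),\]
which is a contradiction.

So, along a subsequence, there are balls with centres $x_i$ on which the $L^2$-norm of $u_i$ is bounded away from zero. In particular $|x_i|\geq2i-1$. Let $N$ be a limit of $(M,g,x_i)$. A subsequence of $u_i\circ\psi_i$ converges weakly in $H^2_{1,loc}$ to some $v\geq0$. We have $v\not\equiv0$ by Rellich's theorem, $\Vert v\Vert_p\leq1$ and $v,\d v\in L^2$. As $N$ is complete, $v\in H_1^2(N)$.

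Apply Lemma \ref{ps} on $M_i$ to $u_i$ and $\varphi\circ\psi_i^{-1}$. Since $E(u_i)$ and $Q(M_i)$ both tend to $\Qi$, we get $L_hv=\Qi\,v^{p-1}$ weakly on $N$. Hence
\[ \Qi\,\Vert v\Vert_p^2\leq Q(N)\Vert v\Vert_p^2\leq E_h(v)=\Qi\,\Vert v\Vert_p^p .\]
It follows that $\Vert v\Vert_p=1$ and $E_h(v)=Q(N)=\Qi$. Approximating $v$ in $H_1^2$ by nonnegative test functions, we see that it is a minimizer. It is bounded by Lemma \ref{bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bg}]
If $\Qi=Q(S^n)$, every limit has $Q(N)=Q(S^n)$. So the formula for $\Qi$ follows in all cases from Lemma \ref{atinf}.

If $Q<\Qi$, we use Theorem \ref{main}. If $Q=\Qi<Q(S^n)$, we use Lemma \ref{atinf}. In the remaining case, $Q=Q(S^n)$ and $\s\geq0$ outside a compact set, and we use Theorem \ref{strict} and Lemma \ref{bounded}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hom}]
The closed case is contained in Theorem \ref{strict}. Otherwise $M$ has bounded geometry, and all its limits at infinity are isometric to $M$, because the base points can be moved into a compact set. By Theorem \ref{bg}, it suffices to show $\mu>0$.

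Let $\Omega$ be a large, connected, smooth and relatively compact domain on which $\s\not\equiv0$. Then the first Neumann eigenvalue of $L$ on $\Omega$ is positive. For each point of a maximal $1$-separated set in $M$, choose an image of $\Omega$ under an isometry that contains the unit ball around this point. These images cover $M$ with bounded multiplicity. The integrand of $E$ is nonnegative, so summing the eigenvalue inequalities gives $\mu>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cover}]
After a conformal change on $X$ we have $\s>0$. Every limit at infinity $N$ of $M$ is an infinite Riemannian covering of $X$. Indeed, the compositions of the $\psi_i$ with the covering map subconverge to a local isometry $N\to X$, and $N$ is complete and noncompact. So Theorem \ref{bg}, or Theorem \ref{strict} if $M$ is closed, gives a covering $\pi:N\to X$ with more than one sheet, with $Q(N)=Q(M)>0$, and with a minimizer $v\in H_1^2(N)$.

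We now average over the fibres as in Aubin's lemma, cf.\ \cite{AN}. All sums run over a fibre of $\pi$, and functions on $X$ are identified with their lifts. Put $w=(\sum v^p)^{1/p}$ and $\vartheta=v/w$. Then $\Vert w\Vert_{L^p(X)}=1$, and almost everywhere $0<\vartheta<1$ and $\sum\vartheta^p=1$. Approximating locally by finite sums, we obtain $w\in H_1^2(X)$, with
\[ w^2\leq\sum v^2,\qquad\d w=\sum\vartheta^{p-1}\d v,\qquad|\d w|^2\leq\sum\vartheta^{p-2}|\d v|^2 .\]
The last estimate is the Cauchy-Schwarz inequality.

The function $\varphi=\vartheta^{p-2}v$ has $\d\varphi=(p-1)\vartheta^{p-2}\d v-(p-2)\vartheta^{p-1}\d w$. Since $\sum\vartheta^{2p-2}\leq1$, it lies in $H_1^2(N)$. Moreover, $\sum v\varphi=w^2$ and
\[ \sum\langle\d v,\d\varphi\rangle=(p-1)\sum\vartheta^{p-2}|\d v|^2-(p-2)|\d w|^2\geq|\d w|^2 .\]
Therefore
\[ Q(X)\leq E_X(w)\leq E_N(v,\varphi)=Q(N)\int_N\vartheta^{p-2}v^p<Q(N)=Q(M).\qedhere\]
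\end{proof}

In Theorem \ref{strict} and Corollary \ref{hom}, the sign of the scalar curvature cannot be replaced by the condition $\mu>0$. Hyperbolic space has $\mu=\frac{n-1}{n-2}$ and is conformal to a ball in $S^n$, so $Q=Q(S^n)$. It has no minimizer, since the extension by zero would contradict Lemma \ref{limit} on $S^n$. The next example shows that the assumption $\s\not\equiv0$ in Corollary \ref{hom} is needed as well, and so is $\mu>0$ in Theorem \ref{bg}.

\begin{ex}\label{exnil}
\emph{There is a scalar-flat homogeneous manifold $M^{12}$ with $0<Q(M)<Q(S^{12})$ that has no minimizer.}

Let $N$ be the product of three copies of the $3$-dimensional Heisenberg group with its standard left-invariant metric $g_N$, so that $\s_N=-\frac32$. Split $\d_N=\d_H+\d_V$, where $\d_V$ differentiates along the centre $\R^3$. The group $N$ has dimension $9$ and homogeneous dimension $12$. By \cite[Ch.~IV]{VSC}, test functions on $N$ satisfy
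\[ S\Vert f\Vert_{12/5}^2\leq\Vert\d_Hf\Vert_2^2,\qquad\Vert f\Vert_{18/7}\leq C\Vert\d_Nf\Vert_2,\]
where $S>0$ denotes the optimal constant.

Let $h_\tau$ be the Berger metric on $F=S^3$ whose Hopf fibres have length $2\pi\tau$. Its scalar curvature is $8-2\tau^2$. For $\tau^2=4-\frac34\epsilon^2$, the metric $g=g_N+\epsilon^2h_\tau$ on $M=N\times F$ is left-invariant and scalar-flat. Here $n=12$ and $p=\frac{12}{5}$. We normalize the measure on $F$ to have mass one, which only multiplies the Yamabe functional by a constant.

Write a test function as $u=\bar u+u'$, where $\bar u$ is the mean over $F$. Then \eqref{convex} gives $\Vert u\Vert_p^2\leq\Vert\bar u\Vert_p^2+(p-1)\Vert u'\Vert_p^2$. We estimate $u'$ by mixed norms, as in \cite{ADH}. The inequalities of H\"older and Minkowski, the second Sobolev inequality on $N$ and the Sobolev-Poincar\'e inequality on $F$ give
\[ \Vert u'\Vert_p\leq\Vert u'\Vert_{L^{18/7}(N,L^2(F))}^{3/4}\Vert u'\Vert_{L^2(N,L^6(F))}^{1/4}\leq C\Vert\d_Nu'\Vert_2^{3/4}\big(\epsilon\Vert\d_Fu'\Vert_2\big)^{1/4}.\]
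The constant is uniform for small $\epsilon$, since $h_\tau\to h_2$. Fix $\epsilon$ so small that $(p-1)S\Vert u'\Vert_p^2\leq\frac12\Vert\d u'\Vert_2^2$ for all $u$. Then
\begin{equation}\label{nil}
\Vert\d u\Vert_2^2=\Vert\d_H\bar u\Vert_2^2+\Vert\d_V\bar u\Vert_2^2+\Vert\d u'\Vert_2^2\geq S\Vert u\Vert_p^2+\tfrac12\Vert\d_Vu\Vert_2^2 .
\end{equation}

Composing a function $f$ on $N$ with the dilation by $t$ preserves $\Vert\d_Hf\Vert_2^2/\Vert f\Vert_p^2$ and multiplies $\Vert\d_Vf\Vert_2^2/\Vert f\Vert_p^2$ by $t^2$. Letting $t\to0$, we see that the infimum of $\Vert\d u\Vert_2^2/\Vert u\Vert_p^2$ on $M$ equals $S$. In particular $Q>0$.

By \eqref{nil}, a minimizer $v$ would satisfy $\d_Vv=0$. It would then be invariant under the noncompact centre, which contradicts $\Vert v\Vert_p=1$. Finally, $Q<Q(S^{12})$, since otherwise Theorem \ref{strict} would provide a minimizer.
\end{ex}

\appendix
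\section{Inequalities and positive mass theorems}\label{app}

We use the following three results from the literature.

\begin{thm}[Aubin's inequality, {\cite[Ch.~2]{Au98}}]\label{sob}
Let $(M^n,g)$ be closed or of bounded geometry. For every $\lambda<Q(S^n)$ there is a constant $C$ such that $\lambda\Vert u\Vert_p^2\leq a\Vert\d u\Vert_2^2+C\Vert u\Vert_2^2$ for all $u\in H_1^2$.
\end{thm}

\begin{thm}[Positive mass with arbitrary ends, \cite{LLU}; see also \cite{LUY2,Zhu}]\label{pmt}
Let $(M^n,g)$, $3\leq n\leq7$, be complete with $\s\geq0$. Assume that on one end $g_{ij}=\delta_{ij}+O_2(|y|^{-\tau})$ with $\tau>\frac{n-2}{2}$, and that $\s$ is integrable there. Then the ADM mass of this end is nonnegative.
\end{thm}

\begin{thm}[Liouville theorem, \cite{SY88}, completed in \cite{LUY1,CL}]\label{liou}
Let $(M^n,g)$, $n\geq3$, be connected, complete and locally conformally flat with $\s\geq0$. Then every conformal immersion $\Phi:M\to S^n$ is injective, and $\partial\Phi(M)$ has Newtonian capacity zero.
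\end{thm}

\begin{rem}\label{elem}
\textbf{i)} For $f,\varphi\in L^p$ with $f\neq0$,
\begin{equation}\label{convex}
0\leq\Vert f+\varphi\Vert_p^2-\Vert f\Vert_p^2-2\Vert f\Vert_p^{2-p}\int|f|^{p-2}f\varphi\leq(p-1)\Vert\varphi\Vert_p^2 .
\end{equation}
This is clear if $f$ and $\varphi$ are linearly dependent. Otherwise put $f_t=f+t\varphi$. The function $t\mapsto\Vert f_t\Vert_p^2$ is convex, and by H\"older's inequality its second derivative is at most $2(p-1)\Vert f_t\Vert_p^{2-p}\int|f_t|^{p-2}\varphi^2\leq2(p-1)\Vert\varphi\Vert_p^2$.\\
\textbf{ii)} Let $Y_j\geq0$ satisfy $Y_{j+1}^{2/p}\leq C2^{pj}Y_j$. If $Y_0$ is smaller than a constant depending only on $C$ and $p$, then $Y_j\to0$. Indeed, induction gives $Y_j\leq2^{-jp^2/(p-2)}Y_0$.
\end{rem}

\end{document}
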